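# A short proof of the regulator formula for Picard modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi has related the regulators of the Loeffler–Skinner–Zerbes classes on Picard modular surfaces to non-critical $L$-values for $\mathrm{GU}(2,1)$. We give a shorter proof. Vanishing on the boundary is read off from Hodge types, the regulator is computed with one logarithmic form on the surface, and the archimedean branching problem becomes a substitution in a polynomial ring. We also correct the elementary factor in the explicit formula.

## 1. Introduction

### 1.1. Motivation

Dirichlet's regulator measures the units of a number field, and it reappears in the leading term of the zeta function at $0$. Beilinson's conjectures predict the same for every motive, with motivic cohomology in place of units [Nek]. To test them, one needs explicit motivic classes whose regulators can be computed.

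On Picard modular surfaces this was done by Pollack–Shah [PS] for trivial coefficients. Loeffler–Skinner–Zerbes [LSZ] constructed classes for general coefficients and predicted a regulator formula. That formula is the main theorem of Shi [Shi, Theorem 1.5 and §10], and we reprove it here.

### 1.2. Statement of the results

Let $G=\mathrm{GU}(2,1)$ be attached to an imaginary quadratic field $E$ of discriminant $-D$. Let $\iota\colon M\to S$ be the modular curve in the Picard modular surface, and let $V=V^{a,b}\{r,s\}$. Definitions are in §3. We assume
$$0\le -r\le a,\qquad 0\le -s\le b,\qquad a,b>0,\qquad (r,s)\ne(0,0).\tag{1.1}$$
Put $n=a+b+r+s$ and $W=\mathrm{Sym}^nV_2$. The classes of [LSZ] are the values of
$$\mathcal Eis^n_M\colon\ \mathcal B_n\xrightarrow{\ Eis\ }\mathrm H^1_M(M,W(1))\xrightarrow{\ \iota_*\ }\mathrm H^3_M(S,V(2)).$$

#### 1.2.1. Geometric results

**Theorem 1.1.** *The natural map*
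$$\mathrm{Ext}^1_{\mathrm{MHS}^+_{\mathbb R}}\big(\mathbb R(0),\mathrm H^2_{!}(S,V(2))_{\mathbb R}\big)\to \mathrm H^3_H(S,V(2))$$
*is bijective.*

**Theorem 1.2.** *Every motivic class in the image of $\iota_*$ vanishes on the boundary. It therefore comes from the motivic cohomology of the interior motive.*

Theorem 1.1 contains [Shi, Theorem 1.1]. Theorem 1.2 is the factorization in [Shi, Theorem 1.3] and is not used for the main theorem. We do not reprove the injectivity of the map from the interior motivic cohomology, which is also asserted there.

#### 1.2.2. Special values of $L$-functions

Assume also that $a+r\ne b+s$. Let $\pi$ be a generic cuspidal representation of $G(\mathbb A)$ contributing to $\mathrm H^2_!(S,V(2))$, and let $\Pi$ be its contragredient. Let $E_\pi=E(\pi_f)\subset\mathbb C$ be a number field of definition of $\pi_f$. It contains $E$, so $E_\pi\otimes\mathbb R=\prod_\sigma\mathbb C$, where $\sigma$ runs over the $E$-embeddings $E_\pi\to\mathbb C$.

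Let $\mathsf M=M(\pi_f,V(2))$ be the motive of $\pi_f$. The group $\mathrm{Ext}^1_{\mathrm{MHS}_{\mathbb R}^+}(\mathbb R(0),\mathsf M_{B,\mathbb R})$ is free of rank one over $E_\pi\otimes\mathbb R$. It contains the $E_\pi$-space $\mathcal K$ generated by the regulators of the classes above, and the Deligne $E_\pi$-structure $\mathcal D$. We write $\sim$ for equality up to $\overline{\mathbb Q}^\times$.

**Theorem 1.3 (Main theorem).** *There is $C\in(E_\pi\otimes\mathbb R)^\times$ such that*
$$\mathcal K=C\cdot L(1,\Pi,\mathrm{std})\cdot\mathcal D,\qquad 
C_\sigma\sim\frac{W(\pi^\sigma)\;c^-(\mathsf M)_\sigma}{(2\pi i)^{2n+a+b+6}\;W_{0,r-s}(8\sqrt2\,\pi D^{-3/4})}.$$
*Here $W(\pi^\sigma)$ is the Whittaker period, $c^-$ is the Deligne period, and $W_{0,k}$ is the classical Whittaker function. If $\mathsf M$ has rank $6$, then with a constant of the same form,*
$$\mathcal K=C\cdot L(\mathsf M,0)\cdot\mathcal D .$$
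*In all cases $\mathcal K\neq0$, so $\mathcal Eis^n_M\ne0$.*

**Remark 1.4.**

- Rank $6$ is used throughout [Shi] (see §3.6 there), and it holds unless $\pi$ is endoscopic. For endoscopic $\pi$, the second identity holds after multiplying $C$ by the invertible element $L(1,\Pi,\mathrm{std})/L(\mathsf M,0)$.
- The elementary factor differs from the one printed in [Shi, §10]. There the exponent is $n+a+b+3$ or $n+a+b+4$, according to the parity of $a+b$, and the Whittaker index is $b+s-a-r$. The definition of $W(\pi)$ there leaves the scaling of cusp forms free, and a rescaling turns one formula into the other. However, the period computation requires the de Rham scaling of §9, and for that scaling the factor is the one above.
- There are two reasons for the difference. The Bessel index is $r-s$ (Lemma 8.2), which removes the dependence on parity. Also, Eisenstein sections built from algebraic Schwartz functions carry a Dirichlet $L$-value $\sim(2\pi i)^{n+2}$, which must be divided out to obtain elements of $\mathcal B_n\otimes\overline{\mathbb Q}$.

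### 1.3. Overview of the proof

As in [Kin], [Lem], [PS] and [Shi], we follow Beilinson's strategy [Bei]: pair the regulator with a cusp form and unfold. Four steps become simpler.

1. **The boundary.** Shi shows that a degenerate Gysin map vanishes. We observe that the group containing the obstruction is zero.
2. **The pairing.** Shi passes to compactified powers of the universal abelian scheme and uses the Deligne cohomology with tempered currents of [BCLR]. We stay on $S$ and view the regulator as an extension coming from the Gysin sequence, in the manner of [Jan]. One logarithmic form computes this extension, and the growth condition whose importance was pointed out in [BCLR] is checked directly.
3. **The archimedean vector.** We define the cohomological form by a ring homomorphism and write the real-analytic Eisenstein series as an Eichler integral. Their pairing is a single monomial times a beta integral. This replaces the sums over $K$-types and the separate proof that a branching coefficient is non-zero.
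4. **The period.** Presenting the Ext group as a quotient of de Rham cohomology makes the period a block-triangular determinant.

No result of [Shi] is used.

### 1.4. Structure of the paper

Sections 2–4 fix notation and state the results we quote. Sections 5 and 6 prove Theorems 1.1 and 1.2. Section 7 expresses the regulator as an integral, Section 8 evaluates it, and Section 9 treats the periods. Section 10 proves Theorem 1.3.

## 2. Notation and conventions

- We fix $E\subset\mathbb C$ and put $\delta=i\sqrt D$, $\ p=a+r+1$, $\ q=b+s+1$, $\ \beta=4\sqrt2\,\pi D^{-3/4}$. Thus $p,q\ge1$. Outside §§5–6 we assume $p\neq q$, and hence $n\ge1$.
- Betti cohomology refers to the complex points for $E\subset\mathbb C$. Regarding an $E$-variety over $\mathbb Q$ adds a conjugate copy, exchanged with the first by $F_\infty$. Ext groups in $\mathrm{MHS}^+_{\mathbb R}$ are then Ext groups in $\mathrm{MHS}_{\mathbb R}$ for one copy.
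- The character $z^k\bar z^l$ has Hodge type $(-k,-l)$. We have $\mathbb Q(1)=2\pi i\,\mathbb Q$, and Tate twists do not change Hecke actions.
- Haar measures on finite adelic groups give compact open subgroups rational volume.

## 3. Preliminaries

### 3.1. Groups

Let $U=E^3$, with basis $e_1,e_2,e_3$ and Hermitian form $|x_2|^2+\delta^{-1}(\bar x_1x_3-\bar x_3x_1)$. Let $G$ be its similitude group, $\mu$ the multiplier, and $N$ the upper unipotent subgroup. The group
$$H=\{(g,z)\in \mathrm{GL}_2\times\mathrm{Res}_{E/\mathbb Q}\mathbb G_m:\det g=z\bar z\}$$
embeds in $G$, with $g$ acting on $V_2=\langle e_1,e_3\rangle$ and $z$ on $e_2$. Its upper Borel subgroup is $B_H=Z\cdot\mathbf d(\mathrm{Res}_{E/\mathbb Q}\mathbb G_m)\cdot N_H$. Here $Z=\mathbb G_m$ consists of scalars, $N_H$ is the centre of $N$, and
$$\mathbf d(z)=\mathrm{diag}(z\bar z,z,1).$$

The Shimura varieties $M$ and $S$ of $H$ and $G$ are uniformized by the upper half plane $\mathfrak H$ and by the ball of negative lines, with $\tau\in\mathfrak H$ sent to the line through $\xi_\tau=\tau e_1+e_3$. All levels are neat.

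In the basis
$$f_1=ie_1-e_3,\qquad f_2=\sqrt2D^{-1/4}e_2,\qquad f_3=ie_1+e_3,$$
the form is a positive multiple of $\mathrm{diag}(1,1,-1)$. Let $E_{jk}$ be the matrix units in this basis, and let $K_\infty$ be the stabilizer of $\mathbb Cf_3$. Then $\mathfrak p^+=\langle E_{13},E_{23}\rangle$ and $\mathfrak p^-=\langle E_{31},E_{32}\rangle$. The vectors $E_{13},E_{31}$ span the complexified tangent space of $\mathfrak H$ at $i$.

### 3.2. Representations

The representation $V^{a,b}$ is the part of bidegree $(a,b)$ of the ring
$$\mathrm{Sym}\big(U\oplus (U^\vee\otimes\mu)\big)\big/\big(\textstyle\sum_j e_je_j^*\big).\tag{3.1}$$
Its twist by $\chi_3^r\chi_4^s$ is $V$, where $\chi_3=\det/\mu$ and $\chi_4=\mu/\chi_3$ restrict to $z$ and $\bar z$ on $H$. For $\xi\in V_2$ let $\xi^*=\det(\xi,\cdot)$, extended by zero on $e_2$. The formula
$$\xi^n\longmapsto \xi^{a+r}(\xi^*)^{b+s}e_2^{-r}(e_2^*)^{-s}\tag{3.2}$$
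defines an $H$-map $W\to V$. It is non-zero because (3.1) is a domain. It is unique up to a scalar because branching from $\mathrm{GL}_3$ to $\mathrm{GL}_2$ is multiplicity free.

Representations give relative motives by [An15], with $U$ corresponding to the first homology of the universal abelian scheme. We extend coefficients to $E_\pi$. This field contains $E$ because the centre $E^\times$ acts on $\pi_f$ by $z^{a+r}\bar z^{b+s}$ and $a+r\neq b+s$. From now on $\pi_f$ and $\Pi_f$ denote models over $E_\pi$.

### 3.3. Cohomology and Hodge decomposition

**Fact 3.1** ([BoW], [HZ]). *As $V$ is regular, $\mathrm H^*_!(S,V(2))$ is concentrated in degree $2$ and equals cuspidal cohomology. Three discrete series contribute, each with one-dimensional $(\mathfrak g,K_\infty)$-cohomology. Their Hodge types are*
$$(-r,\,-2-a-b-s),\qquad(-p,-q),\qquad(-2-a-b-r,\,-s).\tag{3.3}$$
*The middle one is the generic one. Its contragredient $\Pi_\infty$ has minimal $K_\infty$-type of highest weight*
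$$(a+1,-b-1,0)+(r-s)(1,1,1),\tag{3.4}$$
*and all its other $K_\infty$-types have larger dimension. Every $(\mathfrak g,K_\infty)$-cochain of $\Pi_\infty\otimes V^\vee$ is closed.*

**Fact 3.2.** *For every $\sigma$, the representation $\Pi^\sigma=\Pi_\infty\otimes\Pi_f^\sigma$ is cuspidal of multiplicity one, globally generic, and essentially tempered at every place.*

Indeed, $\Pi_f^\sigma$ occurs in cuspidal cohomology of regular weight, so it belongs to a tempered packet, and multiplicities are at most one [Rog], [Car]. That packet has a globally generic member [GJR]. Each local packet has only one generic member [FGJR], and local genericity is preserved by $\sigma$. So the globally generic member is $\Pi^\sigma$. These results pass from $\mathrm U(2,1)$ to $G$, since $G$ is generated by $\mathrm U(2,1)$ and its centre.

Put $\mathsf H=\mathrm{Hom}_{G(\mathbb A_f)}(\pi_f,\mathrm H^2_!(S,V(2)))$, so that $\mathsf M_B=\mathsf H\oplus F_\infty\mathsf H$. Each $\mathsf H_\sigma=\mathsf H\otimes_\sigma\mathbb C$ has Hodge types among (3.3), and the middle type occurs exactly once.

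Let $\Sigma$ be a finite set of primes containing those dividing $2D$ and those where $\pi$ ramifies. All automorphic $L$-functions for $G$ are the standard ones of degree $6$.

**Fact 3.3** ([LR]; [Car] at the bad primes). *If $\mathsf M$ has rank $6$, then $L^\Sigma(\mathsf M,u)_\sigma=L^\Sigma(u+1,\Pi^\sigma)$. In any rank, the omitted Euler factors on both sides have values in $\overline{\mathbb Q}^\times$ at $u=0$.*

# Part 1. Vanishing on the boundary

## 4. The motivic classes

### 4.1. Eisenstein symbols

Let $\mathcal B_n$ be the space of locally constant functions $\phi\colon\mathrm{GL}_2(\mathbb A_f)\to\mathbb Q$ such that
$$\phi\left(\begin{pmatrix}t_1&*\\0&t_2\end{pmatrix}g\right)=|t_1/t_2|_f\;t_2^{\,n}\,\phi(g)\qquad(t_1\in\mathbb A_f^\times,\ t_2\in\mathbb Q^\times).$$
Put $\theta(\tau)=\int_{\bar\tau}^{\tau}\xi_z^n\,dz$. If $g\in\mathrm{GL}_2(\mathbb R)^+$ is upper triangular with diagonal $(t_1,t_2)$, then $g\xi_z=t_2\xi_{gz}$, and so
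$$\theta(g\tau)=t_1t_2^{-n-1}\,g\,\theta(\tau).\tag{4.1}$$
The form $\xi_\tau^nd\tau$ transforms in the same way. We can therefore sum translates over $B_H(\mathbb Q)\backslash H(\mathbb Q)=\mathbb P^1(\mathbb Q)$ to obtain $W$-valued forms on $M$:
$$\mathrm E_\phi=2\pi i\sum_\gamma\gamma^*(\phi\,\xi_\tau^n\,d\tau),\qquad \Theta_\phi=2\pi i\sum_\gamma\gamma^*(\phi\,\theta).$$
Since $n\geq1$, both series converge absolutely and have moderate growth. With conjugation taken for the real structure of $W(1)$, termwise differentiation gives
$$d\Theta_\phi=\mathrm E_\phi-\overline{\mathrm E_\phi}.\tag{4.2}$$

**Fact 4.1** ([Bei, §§2–3]). *There is an equivariant map $Eis\colon\mathcal B_n\to \mathrm H^1_M(M,W(1))$, pulled back from the modular curve for $\mathrm{GL}_2$, whose Betti realization is $\phi\mapsto[\mathrm E_\phi]$ up to a non-zero rational constant.*

We normalize that constant to be $1$.

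**Remark 4.2.** In [Shi] the $\hat{\mathbb Z}^\times$-invariance of $\phi$ is placed on the other diagonal entry, and the $L$-value is written $L(n+1,\pi)$. These are the formulas for the canonical model twisted by the cyclotomic character with values in $Z(\hat{\mathbb Z})$. Multiplication by a Dirichlet character of $\mu$ converts one convention into the other and replaces $\pi$ by a twist of finite order. The theorem for all $\pi$ is the same in both conventions.

### 4.2. The space $\mathcal K$

For $x\in\Pi_f$, let $\mathrm{pr}_x\colon \mathrm H^2_!(S,V(2))\to\mathsf H\otimes\pi_f\to\mathsf H$ be the isotypic projection followed by contraction with $x$. Choose a level $K$ for $G$ fixing $x$, and a level $K_H\subset K$ for $H$ fixing $\phi$. By Theorem 1.1 we may define
$$R(\phi,x)=\frac{\mathrm{vol}K_H}{\mathrm{vol}K}\;\mathrm{pr}_x\,r_H\big(\iota_*Eis(\phi)\big)\in\mathrm{Ext}^1(\mathbb R(0),\mathsf H_{\mathbb R}),$$
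where $r_H$ is the regulator. Gysin maps commute with traces, so $R$ does not depend on the levels. Since $\mathrm H^2_!$ is semisimple, the $\pi_f$-part $\mathcal K$ of the $G(\mathbb A_f)$-module generated by the regulators is the $E_\pi$-span of the $R(\phi,x)$.

## 5. The boundary in absolute Hodge cohomology

**Fact 5.1** ([BuW] and Kostant's theorem; see [An17]). *The boundary cohomology $\mathrm H^k_\partial(S,V)$ is a sum over the cusps of copies of $\mathrm H^k(\mathrm{Lie}\,N,V)$, with Hodge types given by the action of $\mathbf d(z)$. Apart from the twist $\mu^b\chi_3^r\chi_4^s$, the torus weights $(k_1,k_2,k_3)$ are as follows.*

| degree | weights |
|---|---|
| $0$ | $(a,0,-b)$ |
| $1$ | $(-1,a+1,-b)$, $\ (a,-b-1,1)$ |
| $2$ | $(-b-2,a+1,1)$, $\ (-1,-b-1,a+2)$ |
| $3$ | $(-b-2,0,a+2)$ |

*Proof of Theorem 1.1.* After the twist by $(2)$, a weight in the table has the Hodge type of $z^{k_1+k_2+b+r+2}\,\bar z^{\,k_1+b+s+2}$. So, up to conjugation, $\mathrm H^3_\partial(S,V(2))$ has type $(-r,-s)$, and $\mathrm H^2_\partial(S,V(2))$ has types $(-p,-s)$ and $(-r,-q)$.

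Since $\mathrm H^3_!=0$, the group $\mathrm H^3$ embeds in $\mathrm H^3_\partial$, which has no part of type $(0,0)$. Hence $\mathrm H^3_H(S,V(2))=\mathrm{Ext}^1(\mathbb R(0),\mathrm H^2)$.

In each type of $\mathrm H^2_\partial$, exactly one index is non-negative. Every weight-graded piece $Q$ of $\mathrm H^2/\mathrm H^2_!\subset \mathrm H^2_\partial$ therefore satisfies $Q_{\mathbb C}=F^0\oplus\overline{F^0}$. Equivalently, $Q_{\mathbb R}\to Q_{\mathbb C}/F^0$ is bijective. Thus $\mathrm{Hom}(\mathbb R(0),Q)=\mathrm{Ext}^1(\mathbb R(0),Q)=0$, and the long exact sequence gives $\mathrm{Ext}^1(\mathbb R(0),\mathrm H^2_!)=\mathrm{Ext}^1(\mathbb R(0),\mathrm H^2)$. ∎

## 6. The boundary in motivic cohomology

This section is not used later. The argument is a local variant of the Manin–Drinfeld principle, which [PS] applies with Hecke operators. We quote two results of Wildeshaus [Wil]. Betti realization detects isomorphisms in the rigid tensor triangulated category of motives of abelian type (Theorem 1.12 there). The boundary motives of Kuga–Sato families over $S$ lie in this category (§4 there).

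*Proof of Theorem 1.2.* We may extend the base to $\overline{\mathbb Q}$, since this is injective on rational motivic cohomology. Let $j$ denote the inclusion into the Baily–Borel compactification. By proper base change, the boundary value of $\iota_*$ factors through morphisms $\kappa\colon A\to B[2]$, one for each cusp of $M$. Here $A$ is the stalk of $j_*W(1)$ at the cusp, a mixed Tate motive, and $B$ is the stalk of $j_*V(2)$ at its image, a motive of abelian type. We show that $\kappa=0$.

Uniformize the two components so that the cusp is $\infty$. When the arithmetic groups are shrunk, the trace maps on these stalks are isomorphisms in Betti realization, and hence are isomorphisms. They commute with $\kappa$.

Choose $z\in E$ of norm $1$ and infinite order, and put $g=\mathrm{diag}(2,z,\frac12)\in H(\mathbb Q)$. Translation by $g$, combined with the trace isomorphisms, gives automorphisms of $A$ and $B$ commuting with $\kappa$. Because we use traces, their realizations are the actions of $g$ on the homology groups of $\mathrm{Lie}\,N_H$ and $\mathrm{Lie}\,N$. The eigenvalues on $A$ are $2^{n+2}$ and $2^{-n}$. Those on $B$ are $2^{k_1-k_3+4}z^{k_2+r-s}$, with weights from Fact 5.1.

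An eigenvalue on $B$ is a positive real number only if $k_2=s-r$. As $-b\le s-r\le a$, this forces $k_2=0$, and the eigenvalue is $2^{a+b+4}$ or $2^{-a-b}$. Since $0\le n<a+b$, the two lists are disjoint. So $g-1$ is invertible on the realization of $A^\vee\otimes B$, and hence on $A^\vee\otimes B$. It kills $\kappa$, so $\kappa=0$.

A class with zero boundary value lifts to motivic cohomology with compact support. The map forgetting supports factors through the interior motive [Wil]. ∎

# Part 2. The relation with $L$-values

## 7. The differential form and its pairing with the motivic classes

### 7.1. The differential form

Put $m=a+b+2$ and $P_j=X^jY^{m-j}$. Define a homomorphism $\rho$ from the complexification of (3.1) to $\mathbb C[X,Y]$ by
$$f_1,f_2,f_3\mapsto X,Y,0,\qquad f_1^*,f_2^*,f_3^*\mapsto Y,-X,0.$$
It is well defined because $\sum f_jf_j^*\mapsto0$. Define $\rho$ on $\mathfrak p^\pm$ by
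$$E_{13},E_{23}\mapsto X,Y,\qquad E_{31},E_{32}\mapsto Y,-X.$$
Multiplication gives an $\mathrm{SU}(2)$-equivariant surjection
$$\rho\colon\mathfrak p^+\otimes\mathfrak p^-\otimes V_{\mathbb C}\to\langle P_0,\dots,P_m\rangle,\qquad V_{\mathbb C}=V\otimes_\sigma\mathbb C .$$
It kills the monomials involving $f_3$ or $f_3^*$. The remaining monomials of $V_{\mathbb C}$ form one eigenspace for the centre of $K_\infty$, of Hodge type $(1-p,1-q)$. So the target is a $K_\infty$-quotient. Its highest weight is that of $E_{13}\otimes E_{32}\otimes f_1^a(f_2^*)^b$, namely (3.4). We identify it with the minimal $K_\infty$-type of $\Pi_\infty$.

For each $\sigma$, embed $\Pi^\sigma$ in the space of cusp forms. The scaling will be fixed in §9. For $x\in\Pi_f$, the cochain $\rho\otimes x$ is a closed, rapidly decreasing, $V_{\mathbb C}^\vee$-valued $(1,1)$-form $\omega_x$ on $S$, of total Hodge type $(p,q)$. Let $\varphi_x$ be the cusp form $P_{a+1+r-s}\otimes x$.

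**Lemma 7.1.** *We have $\rho(E_{13}\otimes E_{31}\otimes\theta(i))\sim P_{a+1+r-s}$.*

*Proof.* If $\xi=c_1f_1+c_3f_3$, then $\xi^*=2i(c_1f_3^*-c_3f_1^*)$. By (3.2), $\rho(\xi^n)$ is a fixed non-zero algebraic multiple of $c_1^{a+r}c_3^{b+s}X^{a+r-s}Y^{b+s-r}$. Now $\xi_{iy}=\frac{y-1}2f_1+\frac{y+1}2f_3$, and
$$\int_{-1}^1(y-1)^{a+r}(y+1)^{b+s}\,dy\in\mathbb Q^\times .$$
Multiplying by $\rho(E_{13})\rho(E_{31})=XY$ gives the result. ∎

### 7.2. Poincaré duality

Normalize the Poincaré pairing at level $K$ as $\mathrm{vol}(K)(2\pi i)^{-2}\int_S$. Pairing with $\omega_x$ is then $\lambda_\sigma\circ\mathrm{pr}_x$, where $\lambda_\sigma$ is a non-zero linear form on $\mathsf H_{\mathbb C}=\mathsf H\otimes_{\mathbb Q}\mathbb C$ supported on the line $\mathsf H_\sigma^{-p,-q}$.

The map $y\mapsto y-\bar y$ identifies
$$\mathrm{Ext}^1(\mathbb R(0),\mathsf H_{\mathbb R})=\mathsf H_{\mathbb C}/(F^0+\mathsf H_{\mathbb R})$$
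with the imaginary part of $\mathsf H_{\mathbb C}/(F^0+\overline{F^0})$. By (3.3), the latter quotient is the sum of the lines $\mathsf H_\sigma^{-p,-q}$ and their conjugates. So the forms $\Omega_\sigma(y)=\lambda_\sigma(y-\bar y)$ give an isomorphism
$$\Omega\colon\mathrm{Ext}^1(\mathbb R(0),\mathsf H_{\mathbb R})\xrightarrow{\ \sim\ }E_\pi\otimes\mathbb R.\tag{7.1}$$

### 7.3. The pairing

**Proposition 7.2.** *For all $\phi$ and $x$,*
$$\Omega_\sigma(R(\phi,x))=\pm\frac{\mathrm{vol}K_H}{2\pi i}\int_M\langle\Theta_\phi,\iota^*\omega_x\rangle,$$
*with a sign depending only on conventions.*

*Proof.* Shrink $K$ so that $\iota$ is a closed immersion [De71, 1.15]. Let $\bar S$ be the smooth toroidal compactification, with boundary $\partial$. Near a cusp, write negative lines as $[\tau:w:1]$. Then $\bar S$ has local coordinates $w$ and $\mathsf q=e^{2\pi i\tau/h}$ for some $h>0$, and each branch of $M$ is given by $w=\text{constant}$. So the closure $\bar M$ is smooth and transverse to $\partial$.

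**Step I: the extension.** Let $j\colon S\setminus M\to S$ be the inclusion. Let $\mathcal N\subset j_*j^*V(2)$ be the mixed Hodge submodule on which the residue along $M$ lies in $W(1)$. The class of
$$0\to V(2)\to\mathcal N\to\iota_*W(1)\to0$$
is the Gysin morphism. As $n\geq 1$, we have $\mathrm H^0(M,W)=0$. In topological degrees we obtain an exact sequence
$$0\to \mathrm H^2(S,V(2))\to \mathrm H^2(S,\mathcal N)\to \mathrm H^1(M,W(1))\to \mathrm H^3(S,V(2)).$$
The class $r_H(Eis(\phi))$ is the morphism $\mathbb R(0)\to \mathrm H^1(M,W(1))$ given by $[\mathrm E_\phi]$. It maps to zero in $\mathrm H^3$ by §5. The regulator commutes with Gysin maps, so pulling back the sequence along this morphism gives the extension $\pm r_H(\iota_*Eis(\phi))$.

By Theorem 1.1, this extension is induced from an extension by $\mathrm H^2_!$. Choose a lift $y\in F^0$ of $[\mathrm E_\phi]$ in that smaller extension. Then $y-\bar y\in \mathrm H^2_!$, and by definition
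$$\Omega_\sigma(R(\phi,x))=\pm\frac{\mathrm{vol}K_H}{(2\pi i)^2}\int_S(y-\bar y)\cup[\omega_x].\tag{7.2}$$

**Step II: a representative.** The logarithmic de Rham complex of the canonical extension of a variation computes its cohomology, strictly for the Hodge filtration [Sai, 3.11 and 2.14]. Apply this on $S\setminus M$ and on $M$, noting that $\mathcal N$ is the kernel of the surjection $j_*j^*V(2)\to\iota_*(V/W)(1)$. It follows that $\mathrm H^*(S,\mathcal N)_{\mathbb C}$, with its filtration, is computed by smooth forms on $\bar S$ with logarithmic poles along $\partial\cup\bar M$ and $W$-valued residue on $\bar M$.

So $y$ is represented by a closed form $\alpha\in F^0$ of this kind. By strictness, $\mathrm{Res}\,\alpha=\mathrm E_\phi+d\eta$ with $\eta\in F^0$. Subtracting the differential of a lift of $\eta$ in $F^0$, we arrange that $\mathrm{Res}\,\alpha=\mathrm E_\phi$.

The form $\alpha$ is locally integrable on $S$, and as a current it satisfies $d[\alpha]=\iota_!\mathrm E_\phi$. Here $\iota_!$ is $\pm2\pi i$ times integration over $M$. The map $\alpha\mapsto([\alpha],\mathrm{Res}\,\alpha)$ identifies $\mathcal N_{\mathbb C}$ with the cone of $\iota_!$, inducing the identity on $V$ and on $\iota_*W$. Such an identification is unique, because there is no non-zero map of perverse sheaves $\iota_*W[1]\to V[2]$. It therefore respects complex conjugation. By (4.2), $y-\bar y$ is the class of the closed current
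$$T=[\alpha]-[\bar\alpha]-\iota_!\Theta_\phi .$$

**Step III: evaluation.** Use the invariant metric on $S$ and the Hodge metric on $V$. Near $\partial$, the norms of $d\mathsf q/\mathsf q$, of $dw$, and of a frame of the canonical extension are bounded by powers of the height $-\log|\mathsf q|$. The volume is finite, $1/|w|$ is locally integrable in $w$, and $\Theta_\phi$ has moderate growth. So $T$ is a current of order zero whose mass below height $Y$ is bounded by a power of $Y$. It can thus be evaluated on rapidly decreasing forms.

Write $\omega_x=\omega_c+d\zeta$ with $\omega_c$ compactly supported and $\zeta$ rapidly decreasing. To obtain $\zeta$, integrate $\omega_x$ from infinity along the geodesics into each cusp and cut off (cf. [Bor]). Take compactly supported cutoffs $c_Y\to1$ with bounded gradients. Dominated convergence gives $T(d\zeta)=\lim T(d(c_Y\zeta))=0$. So the integral in (7.2) equals $T(\omega_c)=T(\omega_x)$.

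Without the Tate twist, $\alpha$ lies in $F^2$. Since $\omega_x$ has type $(p,q)$ with $p,q\geq1$, the scalar forms $\alpha\wedge\omega_x$ and $\bar\alpha\wedge\omega_x$ lie in $F^3$ and $\overline{F^3}$. Both vanish on a surface. Only $-\iota_!\Theta_\phi$ contributes, and the formula follows. ∎

## 8. Evaluation of the integral

### 8.1. Unfolding

Let $\psi$ be the standard character of $\mathbb Q\backslash\mathbb A$, and put $\chi(\mathbf n)=\psi(\mathrm{Tr}(\delta^{-1}\mathbf n_{23}))$ for $\mathbf n\in N(\mathbb A)$. Let $\mathcal W_\varphi$ be the $\chi$-Whittaker function of a cusp form $\varphi$. Put
$$\Lambda_\sigma(x)=\mathcal W_{\varphi_x}(1),\qquad \mathbf a_t=\mathrm{diag}(t,1,t^{-1}).$$

The group $Z(\mathbb A)$ acts on $\Pi$ by $|\cdot|^n\epsilon$, where $\epsilon$ has finite order and sign $(-1)^n$. Let $I\subset\mathcal B_n\otimes E_\pi$ be the summand with the inverse central character. It is the unnormalized induction of $|t_1||t_2|^{-n-1}\epsilon^{-1}(t_2)$. Integration over the centre shows that the other summands contribute zero in Proposition 7.2. For $\phi\in I$ put
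$$\mathcal Z_\sigma(\phi,x)=\int_{(ZN_H\backslash H)(\mathbb A_f)}\sigma(\phi(h))\,\Lambda_\sigma(hx)\,dh .$$

**Fact 8.1** ([CS] for (1); [GPS] and [PS, Proposition 3.11] for (2)).

1. *For a local Whittaker function $\mathcal W_v$ of the essentially tempered representation $\Pi_v^\sigma$, the function $z\mapsto\mathcal W_v(\mathbf d(z))$ has bounded support in $E\otimes\mathbb Q_v$. It is $O(|z\bar z|_v^{1+n/2-\varepsilon})$, and its Mellin transform is a rational function.*
2. *For normalized unramified data at $v\notin\Sigma$, the local factor of $\mathcal Z_\sigma$ is $L_v(1,\Pi^\sigma)/L_v(n+2,\epsilon^\sigma)$.*

The denominator in (2) appears because our spherical section takes the value $1$ at the identity. By temperedness and $1+n/2>1$, the integrals and Euler products below converge absolutely.

We now unfold $\Theta_\phi$ in Proposition 7.2. Write $\tau=u+it^2=\mathbf n_u\mathbf a_t\cdot i$ with $\mathbf n_u\in N_H(\mathbb R)$. By (4.1) and Lemma 7.1, $\Omega_\sigma(R(\phi,x))$ is a fixed non-zero algebraic multiple of
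$$\int_{B_H(\mathbb Q)\backslash(\mathfrak H\times H(\mathbb A_f))}\sigma(\phi(h))\,t^{n+2}\varphi_x(\mathbf n_u\mathbf a_th)\;t^{-2}\,du\,d^\times t\,dh .$$
The constant term of $\varphi_x$ along $N_H$ is $\sum_{z\in E^\times}\mathcal W_{\varphi_x}(\mathbf d(z)\,\cdot)$. Indeed, $\varphi_x$ is cuspidal, and $\mathbf d(E^\times)$ permutes the non-trivial automorphic characters of $N/N_H$ simply transitively. As in [GPS], we obtain
$$\Omega_\sigma(R(\phi,x))=c\int_0^\infty\!\!\int_{(ZN_H\backslash H)(\mathbb A_f)}\sigma(\phi(h))\,t^n\,\mathcal W_{\varphi_{hx}}(\mathbf a_t)\,dh\,d^\times t,\tag{8.1}$$
with $c\in\overline{\mathbb Q}^\times$ independent of $\phi$ and $x$.

### 8.2. The archimedean integral

The following formula is due to Koseki–Oda [KO]. We derive it by their method, since the index matters.

**Lemma 8.2.** *The functional $\Lambda_\sigma$ is non-zero, and*
$$\mathcal W_{\varphi_x}(\mathbf a_t)=\Lambda_\sigma(x)\;t^{a+b+4}\,\frac{K_{r-s}(\beta t)}{K_{r-s}(\beta)} .$$

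*Proof.* No $K_\infty$-type of $\Pi_\infty$ has dimension $m$. So the actions of $\mathfrak p^\pm$ on the minimal type factor through multiplication of polynomials. For $0\le j<m$ this gives
$$E_{13}P_j=E_{23}P_{j+1},\qquad E_{31}P_{j+1}=-E_{32}P_j.\tag{8.2}$$
Let $e_{jk}$ be the matrix units in the basis $(e_j)$, and put $\vartheta=t\,d/dt$. On Whittaker functions evaluated at $\mathbf a_t$, we have the following actions.

| element | acts by |
|---|---|
| $E_{13}+E_{31}=e_{11}-e_{33}$ | $\vartheta$ |
| $E_{13}-E_{31}-E_{11}+E_{33}=2ie_{13}$ | $0$ |
| $E_{23}-E_{21}=\sqrt2D^{-1/4}e_{23}$ | $\beta t/2$ |
| $E_{32}+E_{12}=i\sqrt2D^{1/4}e_{12}$ | $-\beta t/2$ |

On the minimal type, $E_{12}=X\partial_Y$, $E_{21}=Y\partial_X$, and $(E_{11}-E_{33})P_j=(j-b-1)P_j$. With $w_j(t)=\mathcal W_{P_j\otimes x}(\mathbf a_t)$, the relations (8.2) become
$$(\vartheta-j-b-3)\,w_j=\beta t\,w_{j+1},\qquad(\vartheta+j-2a-b-4)\,w_{j+1}=\beta t\,w_j .$$
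Write $w_j=t^{a+b+4}y_k$ with $k=j-a-1$. Then
$$(\vartheta-k)y_k=\beta t\,y_{k+1},\qquad(\vartheta+k+1)y_{k+1}=\beta t\,y_k,$$
so $(\vartheta^2-k^2)y_k=\beta^2t^2y_k$. As $w_j$ is bounded, $y_k$ is a multiple of $K_k(\beta t)$. Taking $j=a+1+r-s$ gives the formula, since $K_{r-s}(\beta)>0$.

If $\Lambda_\sigma=0$, the recurrences make every $w_j$ vanish for every $x$. By the Iwasawa decomposition, all $\mathcal W_{P_j\otimes x}$ then vanish identically. This contradicts the genericity of $\Pi^\sigma$. ∎

The Mellin transform of the Bessel function gives
$$\int_0^\infty t^{n+a+b+4}K_{r-s}(\beta t)\,d^\times t=\frac14\Big(\frac2\beta\Big)^{n+a+b+4}\,\Gamma(a+b+r+2)\,\Gamma(a+b+s+2).$$
Both gamma values are positive integers. So (8.1) becomes
$$\Omega_\sigma(R(\phi,x))=\frac{c'\,\mathcal Z_\sigma(\phi,x)}{(2\pi i)^{n+a+b+4}\,K_{r-s}(\beta)},\tag{8.3}$$
with $c'\in\overline{\mathbb Q}^\times$ independent of $\phi$ and $x$.

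### 8.3. The nonarchimedean integral

By uniqueness of Whittaker functionals, the values of $\Lambda_\sigma$ on $\Pi_f$ span a single $\overline{\mathbb Q}$-line in $\mathbb C$. The next proof combines the usual choice of test vector (cf. [PS]) with the cyclotomic action on Whittaker models (cf. [RS]).

**Lemma 8.3.** *There are a non-zero $E_\pi$-bilinear form $\mathcal Z\colon I\times\Pi_f\to E_\pi$ and generators $W_\sigma$ of these lines such that, for all $\sigma$,*
$$\mathcal Z_\sigma=W_\sigma\,\frac{L^\Sigma(1,\Pi^\sigma)}{L^\Sigma(n+2,\epsilon^\sigma)}\;\sigma\circ\mathcal Z .$$

*Proof.* Given $\phi$ and $x$, choose a finite set $\Sigma'\supset\Sigma$ outside which both are unramified. By Fact 8.1(2), $\mathcal Z_\sigma(\phi,x)$ is the quotient of $L$-values away from $\Sigma'$ times the same integral over $\mathbb Q_{\Sigma'}$. In the Iwasawa decomposition, the factor $|z\bar z|$ from $\phi$ cancels the modulus character. So that integral is a finite linear combination of integrals
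$$\int_{(E\otimes\mathbb Q_{\Sigma'})^\times}\Lambda_\sigma(\mathbf d(z)x')\,d^\times z,\tag{8.4}$$
where the $x'$ are translates of $x$ and the coefficients are rational multiples of values of $\sigma\circ\phi$.

*Non-vanishing.* Here we may allow complex coefficients. Start from $x_0$ with $\Lambda_\sigma(x_0)\ne0$, unramified outside $\Sigma'$. Let $x$ be its average against $\chi^{-1}$ over a large compact open subgroup of $N(\mathbb Q_{\Sigma'})$. Then $\Lambda_\sigma(\mathbf d(z)x)$ equals $\Lambda_\sigma(x_0)$ on a small neighbourhood of $z=1$ and vanishes elsewhere. Take $\phi$ at $\Sigma'$ supported in a small neighbourhood of the identity coset. Only $x'=x$ then occurs, so $\mathcal Z_\sigma\ne0$.

*Rationality.* In (8.4) we may replace $\Lambda_\sigma$ by its average
$$\Lambda_\sigma^0(x)=\int_{\hat{\mathbb Z}^\times}\Lambda_\sigma(\mathbf d(k)x)\,dk,$$
which is therefore non-zero. Let $\tilde\sigma\in\mathrm{Aut}(\mathbb C)$ extend $\sigma$, with cyclotomic character $k$. By uniqueness, $\tilde\sigma\circ\Lambda_{\mathrm{id}}$ is proportional to $\Lambda_\sigma\circ\mathbf d(k)$. Hence $\tilde\sigma\circ\Lambda^0_{\mathrm{id}}$ is proportional to $\Lambda^0_\sigma$.

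The case $\sigma=\mathrm{id}$ shows that ratios of values of $\Lambda^0_{\mathrm{id}}$ lie in $E_\pi$. The general case then gives $\Lambda_\sigma^0=W_\sigma\cdot\sigma\circ\Lambda^0$ for a single linear form $\Lambda^0\colon\Pi_f\to E_\pi$.

Group the terms of (8.4) by the valuations of $z\bar z$ at the primes $v\in\Sigma'$. This writes (8.4) as $W_\sigma$ times the value at $T_v=1$ of the $\sigma$-conjugate of one Laurent series in variables $T_v$ over $E_\pi$. By Fact 8.1(1), that series is a rational function regular at this point. Its value thus lies in $E_\pi$ and is compatible with $\sigma$. The same holds for the Euler factors at $\Sigma'\setminus\Sigma$. ∎

## 9. The periods

### 9.1. The Deligne period

The Ext group sits in the exact sequence
$$0\to\mathsf M_B^+\otimes\mathbb R\to(\mathsf M_{dR}/F^0)\otimes\mathbb R\to\mathrm{Ext}^1(\mathbb R(0),\mathsf H_{\mathbb R})\to0,$$
and the Deligne structure is $\mathcal D=\det(\mathsf M_{dR}/F^0)\otimes\det(\mathsf M_B^+)^{-1}$ [Nek]. This agrees with the definition in [Shi, §7.1]: if $\Delta$ is the determinant of the comparison isomorphism, then $\det\mathsf M_B=\Delta\det\mathsf M_{dR}$, so $\mathcal D=\Delta^{-1}\det\mathsf M_B^-\otimes(\det F^0)^{-1}$.

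Put $F'=F^{-\min(p,q)}\mathsf M_{dR}$. By (3.3) and $p\neq q$, the space $F'$ has half the dimension of $\mathsf M_{dR}$, and $F'/F^0$ is an $E_\pi$-line. Let $e$ be a generator. Deligne's periods [De79, §1.7] are the determinants, in rational bases,
$$c^\pm(\mathsf M)=\det\big(\mathsf M_B^\pm\otimes\mathbb C\xrightarrow{\sim}(\mathsf M_{dR}/F')\otimes\mathbb C\big).$$

**Lemma 9.1.** *The class of $e$ generates the Ext group over $E_\pi\otimes\mathbb R$, and $\mathcal D=c^+(\mathsf M)^{-1}E_\pi\,e$. Moreover $c^+(\mathsf M)_\sigma\sim c^-(\mathsf M)_\sigma$.*

*Proof.* Extend $e$ to a basis of $\mathsf M_{dR}/F^0$. In this basis, the family formed by $e$ and a basis of $\mathsf M_B^+$ has a block-triangular matrix of determinant $c^+(\mathsf M)$. This proves the first sentence.

The involution $(1,-1)$ of $\mathsf H\oplus F_\infty\mathsf H$ exchanges $\mathsf M_B^+$ and $\mathsf M_B^-$. On $\mathsf M_{dR}\otimes\mathbb C$ it is the action of the element $\delta$ of the base field, divided by the scalar $\delta$. It therefore preserves $F'$ and has algebraic determinant on the quotient. ∎

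### 9.2. The Whittaker period

By (7.1) and Lemma 9.1, $\Omega_\sigma(e)\ne0$. We scale the embedding of $\Pi^\sigma$ in the cusp forms so that
$$\Omega_\sigma(e)=1.\tag{9.1}$$
This is the de Rham scaling. It makes the coherent cohomology classes of the $\omega_x$ algebraic if $p<q$, and those of the $\bar\omega_x$ if $p>q$.

**Definition 9.2** (cf. [PS, §1.7] and [Shi, §9.2]). With this scaling, the *Whittaker period* $W(\pi^\sigma)\in\mathbb C^\times/\overline{\mathbb Q}^\times$ is the class of any non-zero value $\mathcal W_{\varphi_x}(1)$ with $x\in\Pi_f$.

In particular, $W(\pi^\sigma)\sim W_\sigma$.

## 10. Proof of the main theorem

By (8.3) and Lemma 8.3, we have $\Omega(R(\phi,x))=\mathcal Z(\phi,x)\cdot\kappa$ for one element $\kappa\in E_\pi\otimes\mathbb R$, with
$$\kappa_\sigma\sim\frac{W(\pi^\sigma)\,L^\Sigma(1,\Pi^\sigma)}{(2\pi i)^{n+a+b+4}\;K_{r-s}(\beta)\;L^\Sigma(n+2,\epsilon^\sigma)} .$$
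The Euler products converge absolutely, so $\kappa$ is invertible. Since $\mathcal Z$ is non-zero and $E_\pi$-valued, (7.1), (9.1) and Lemma 9.1 give
$$\mathcal K=\kappa\,E_\pi\,e=\kappa\,c^+(\mathsf M)\,\mathcal D\neq0 .$$

The character $\epsilon^\sigma$ has sign $(-1)^n$, so the classical formula for Dirichlet $L$-values gives $L^\Sigma(n+2,\epsilon^\sigma)\sim(2\pi i)^{n+2}$. Also
$$W_{0,r-s}(2\beta)=(2\beta/\pi)^{1/2}K_{r-s}(\beta)\sim K_{r-s}(\beta).$$
Replacing $c^+$ by $c^-$ and restoring the Euler factors at $\Sigma$ gives the first formula of Theorem 1.3. Fact 3.3 turns it into the second. Finally, $\mathcal K\ne0$ implies $\mathcal Eis^n_M\ne0$. ∎

## References

- [An15] G. Ancona, *Décomposition de motifs abéliens*, Manuscripta Math. 146 (2015).
- [An17] G. Ancona, *Degeneration of Hodge structures over Picard modular surfaces*, Int. J. Number Theory 13 (2017).
- [Bei] A. Beilinson, *Higher regulators of modular curves*, Contemp. Math. 55 (1986).
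- [Bor] A. Borel, *Stable real cohomology of arithmetic groups II*, in Manifolds and Lie Groups, Birkhäuser, 1981.
- [BoW] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., AMS, 2000.
- [BCLR] J. I. Burgos Gil, A. Cauchi, F. Lemma and J. Rodrigues Jacinto, *Tempered currents and Deligne cohomology of Shimura varieties, with an application to* $\mathrm{GSp}_6$, arXiv:2204.05163.
- [BuW] J. I. Burgos and J. Wildeshaus, *Hodge modules on Shimura varieties and their higher direct images in the Baily–Borel compactification*, Ann. Sci. ENS 37 (2004).
- [Car] A. Caraiani, *Local-global compatibility and the action of monodromy on nearby cycles*, Duke Math. J. 161 (2012).
- [CS] W. Casselman and J. Shalika, *The unramified principal series of $p$-adic groups II*, Compositio Math. 41 (1980).
- [De71] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki 389 (1971).
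- [De79] P. Deligne, *Valeurs de fonctions $L$ et périodes d'intégrales*, Proc. Sympos. Pure Math. 33 (1979).
- [FGJR] S. Friedberg, S. Gelbart, H. Jacquet and J. Rogawski, *Représentations génériques du groupe unitaire à trois variables*, C. R. Acad. Sci. Paris 329 (1999).
- [GJR] S. Gelbart, H. Jacquet and J. Rogawski, *Generic representations for the unitary group in three variables*, Israel J. Math. 126 (2001).
- [GPS] S. Gelbart and I. Piatetski-Shapiro, *Automorphic forms and $L$-functions for the unitary group*, Lecture Notes in Math. 1041 (1984).
- [HZ] M. Harris and S. Zucker, *Boundary cohomology of Shimura varieties III*, Mém. Soc. Math. Fr. 85 (2001).
- [Jan] U. Jannsen, *Mixed motives and algebraic $K$-theory*, Lecture Notes in Math. 1400 (1990).
- [Kin] G. Kings, *Higher regulators, Hilbert modular surfaces, and special values of $L$-functions*, Duke Math. J. 92 (1998).
- [KO] H. Koseki and T. Oda, *Whittaker functions for the large discrete series representations of* $\mathrm{SU}(2,1)$ *and related zeta integrals*, Publ. RIMS 31 (1995).
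- [LR] R. Langlands and D. Ramakrishnan (eds.), *The zeta functions of Picard modular surfaces*, CRM, 1992.
- [Lem] F. Lemma, *On higher regulators of Siegel threefolds II*, Compositio Math. 153 (2017).
- [LSZ] D. Loeffler, C. Skinner and S. L. Zerbes, *An Euler system for* $\mathrm{GU}(2,1)$, Math. Ann. 382 (2022).
- [Nek] J. Nekovář, *Beilinson's conjectures*, Proc. Sympos. Pure Math. 55 (1994).
- [PS] A. Pollack and S. Shah, *A class number formula for Picard modular surfaces*, arXiv:1801.07383.
- [RS] A. Raghuram and F. Shahidi, *On certain period relations for cusp forms on* $\mathrm{GL}_n$, IMRN (2008).
- [Rog] J. Rogawski, *Automorphic representations of unitary groups in three variables*, Ann. of Math. Stud. 123 (1990).
- [Sai] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Shi] L. Shi, *On higher regulators of Picard modular surfaces*, arXiv:2510.08708.
- [Wil] J. Wildeshaus, *On the interior motive of certain Shimura varieties: the case of Picard surfaces*, Manuscripta Math. 148 (2015).
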